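\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a universal Brunn-Minkowski bound]{A short proof of a universal bound in the dimensional Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40}

\begin{abstract}
We give a short proof of the inequality
$$\mu((1-\lambda)K+\lambda L)^{c_n}\geq(1-\lambda)\mu(K)^{c_n}+\lambda\mu(L)^{c_n},\qquad c_n=\frac{1}{16n(n+1)^2},$$
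for even log-concave probability measures $\mu$ and symmetric convex sets $K,L$ in $\R^n$. This contains the theorem of Livshyts, in which the exponent is $n^{-4-o(1)}$. The proof uses one differentiation along the Brenier map. It needs no boundary value problem, no regularity theory and no estimates for isotropic measures.
\end{abstract}
\maketitle

\section{Introduction}

A probability measure $\mu$ on $\R^n$ is log-concave if
\begin{equation}\label{lc}
\mu((1-\lambda)A+\lambda B)\geq\mu(A)^{1-\lambda}\mu(B)^{\lambda}
\end{equation}
for all compact sets $A,B$ and all $\lambda\in(0,1)$. By Borell's theorem \cite{Bor}, this happens exactly when $\mu$ has a log-concave density on the affine hull of its support. For Lebesgue measure, the Brunn-Minkowski inequality replaces the geometric mean in (\ref{lc}) by the larger mean of order $1/n$. The dimensional Brunn-Minkowski conjecture of Gardner and Zvavitch \cite{GZ} and of Colesanti, Livshyts and Marsiglietti \cite{CLM} asks for the same improvement whenever $\mu$ is even and the sets are convex and symmetric.

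Following the work of Kolesnikov and Livshyts \cite{KL}, Eskenazis and Moschidis \cite{EM} settled the Gaussian case, and Cordero-Erausquin and Rotem \cite{CR} the rotation-invariant case. The first positive exponent valid for all even log-concave measures was $n^{-4-o(1)}$, due to Livshyts \cite{Liv}. It was raised to $c/(n^3\log n)$ by Eskenazis, Giannopoulos and Tziotziou \cite{EGT}, and to $c/(n^2\log n)$ by Yang \cite{Yang}. A recent preprint of OpenAI \cite{OAI} presents a proof of the log-Brunn-Minkowski conjecture, which gives the exponent $1/n$ by a result of Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ}.

The aim of this note is a simple proof of Livshyts' theorem, independent of all these results. We obtain it in the following explicit form.

\begin{thmx}\label{main}
Let $\mu$ be an even log-concave probability measure on $\R^n$, let $K$ and $L$ be non-empty symmetric convex sets, and let $\lambda\in[0,1]$. Then
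$$\mu((1-\lambda)K+\lambda L)^{c_n}\geq(1-\lambda)\mu(K)^{c_n}+\lambda\mu(L)^{c_n},\qquad c_n=\frac{1}{16n(n+1)^2}.$$
\end{thmx}

\begin{remark}
By the monotonicity of power means, the inequality holds for every smaller positive exponent as well. Since $c_n\geq n^{-3}/64$, Theorem \ref{main} contains the main theorem of \cite{Liv}. (For $n=1$ one may take the exponent $1$, as $r\mapsto\mu([-r,r])$ is concave.) The exponent $c_n$ is weaker than Yang's; what is new here is the proof. See, however, Remark \ref{better}.
\end{remark}

The proofs in \cite{Liv}, \cite{EGT} and \cite{Yang}, of which Yang's is the simplest, follow one scheme. After smoothing the measure and the bodies, one computes a second variation, solves a Neumann problem, and applies the weighted Reilly formula, as in Kolesnikov and Milman \cite{KM} and in \cite{KL}. The resulting integral is estimated by two theorems on isotropic log-concave measures: a bound for the gradient of the potential, and a bound towards the Kannan-Lov\'asz-Simonovits conjecture. None of these steps occurs below. Besides Borell's theorem, we quote only John's theorem and the Brenier-McCann theorem, and we prove every estimate that we use.

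The idea is as follows. Suppose that $\mu(K)<\mu(L)$, and let $T$ be the Brenier map between the normalized restrictions of $\mu$ to $K$ and $L$. Since $T$ expands $\mu$, it has to move points outwards, so $T(x)-x$ is not small. Since $T(x)-x$ is odd, its derivative is not small either. Finally, this derivative is what the transport proof of (\ref{lc}) discards, and keeping it gives Theorem \ref{main}.

Several of the ingredients are borrowed. The proof of (\ref{lc}) by the Brenier map goes back to McCann \cite{Mc2}. Its remainder was combined with inequalities of Poincar\'e type by Barthe and Kolesnikov \cite{BK}, by Figalli, Maggi and Pratelli \cite{FMP}, and by Eldan and Klartag \cite{EK}. Closest to us is Cordero-Erausquin \cite{CE}, who uses the function $a-\log(1+a)$ together with Cheeger's inequality. Transport was applied to the dimensional conjecture, for special measures, by Aishwarya and Rotem \cite{AR} and by Aishwarya and Li \cite{AL}. As in \cite{EM}, \cite{Liv} and \cite{Yang}, symmetry enters through a Poincar\'e inequality for an odd vector field. What we add is the observation that an elementary bound on the displacement (Lemma \ref{move}) turns the remainder into dimensional concavity.

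Section 2 fixes the notation and provides the map $T$. Section 3 contains the two estimates for $T(x)-x$. Theorem \ref{main} is proved in Section 4.

\section{Preliminaries.}

We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, $\|\cdot\|_K$ for the norm with unit ball $K$, and $\|\cdot\|_{HS}$ for the Hilbert-Schmidt norm. John's theorem \cite{John} states that every symmetric convex body has a linear image $K$ with $B_2^n\subset K\subset\sqrt n B_2^n$.

Until the last paragraph of the proof of Theorem \ref{main}, the measure $\mu$ has density $e^{-V}1_\Omega$, where $\Omega\subset\R^n$ is open, convex and symmetric, and $V:\Omega\to\R$ is convex and even. This density does not increase along rays from the origin. Hence, for every symmetric convex set $K$,
\begin{equation}\label{dil}
r\mapsto r^{-n}\mu(rK)\quad\text{is non-increasing on }(0,\infty).
\end{equation}
By a \emph{body} we mean a compact symmetric convex subset of $\Omega$ with non-empty interior. For a body $K$ we put $\mu_K=\mu(\,\cdot\cap K)/\mu(K)$. A map is smooth on $K$ if it is smooth in a neighborhood of $K$.

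The following result is due to Brenier \cite{Bre} and McCann \cite{Mc1}, \cite{Mc2}; see also \cite[Theorems 2.12 and 4.8]{Vil}.

\begin{theorem}[Brenier, McCann]\label{brenier}
Let $f$ and $g$ be positive continuous probability densities on bodies $K$ and $L$, respectively. There is a convex function $\psi$ on the interior of $K$ whose gradient pushes $f\,dx$ forward to $g\,dx$. This gradient is unique up to a null set, and
$$g(\nabla\psi)\det\nabla^2\psi=f\quad\text{almost everywhere on }K.$$
\end{theorem}

Here $\nabla^2\psi$ is the density of the absolutely continuous part of the distributional Hessian of $\psi$. By convexity, both this part and the singular part are positive semi-definite. We need only an inequality for the Jacobian, and such an inequality survives mollification.

\begin{lemma}\label{map}
Let $K$ and $L$ be bodies, and let $\ell<\ell_0:=\log\frac{\mu(L)}{\mu(K)}$. There is a smooth odd map $T:K\to L$ such that $DT$ is symmetric and positive definite, and
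\begin{equation}\label{jac}
\log\det DT+V-V\circ T\geq\ell\quad\text{on }K.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{brenier} to $\mu_K$ and $\mu_L$. By uniqueness $\nabla\psi$ is odd, and $\log\det\nabla^2\psi=\ell_0+V(\nabla\psi)-V$ almost everywhere. Let $Z$ be a random vector whose density is smooth, even and compactly supported in the interior of $K$. For $\eps\in(0,1)$ and $x\in K$, put
$$Y_x=(1-\eps)x+\eps Z,\qquad T(x)=\E\,\nabla\psi(Y_x).$$
Thus $T(x)$ is the gradient of a mollification of $\psi$, evaluated at $(1-\eps)x$. So $T$ is smooth and odd, it takes values in the convex set $L$, and $DT$ is symmetric. Dropping the singular part of the Hessian gives $DT(x)\geq(1-\eps)\E\,\nabla^2\psi(Y_x)>0$. Since $\log\det$ is increasing and concave, and $V$ is convex,
\begin{align*}
\log\det DT(x)&\geq n\log(1-\eps)+\ell_0+\E\,V(\nabla\psi(Y_x))-\E\,V(Y_x)\\
&\geq n\log(1-\eps)+\ell_0+V(T(x))-V(x)-2\eps\max_K|V|.
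\end{align*}
For small $\eps$ this implies (\ref{jac}).
\end{proof}

\section{Two estimates for restrictions.}

We begin with a Poincar\'e inequality. Bounds of this type are classical (see Kannan, Lov\'asz and Simonovits \cite{KLS}), and the idea of reading them off from (\ref{lc}) is Bobkov's \cite{Bob}.

\begin{lemma}\label{poin}
Let $K\subset RB_2^n$ be a body, and let $v:K\to\R^n$ be smooth and odd. Then
$$\int|v|\,d\mu_K\leq4R\int\|Dv\|_{HS}\,d\mu_K.$$
\end{lemma}

\begin{proof}
Let $f:K\to\R$ be smooth and odd. For $s>0$, the set $A=\{x\in K: f(x)\geq s\}$ is disjoint from $-A$, so $\mu_K(A)\leq\frac12$. By (\ref{lc}), for $t\in(0,1)$,
$$\mu_K((1-t)A+tK)\geq\mu_K(A)^{1-t}\geq2^t\mu_K(A).$$
Every point of $(1-t)A+tK$ is within distance $2Rt$ of $A$. By Taylor's formula, $f+2Rt|\nabla f|+Ct^2\geq s$ on this set, where $C$ depends only on $f$ and $R$. Integrating over $s>0$, we get
$$\int\left(f+2Rt|\nabla f|+Ct^2\right)_+d\mu_K\geq2^t\int f_+\,d\mu_K.$$
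The two sides agree at $t=0$, and comparing their right derivatives there gives
$$2R\int_{\{f\geq0\}}|\nabla f|\,d\mu_K\geq\log2\int f_+\,d\mu_K.$$
Add the same inequality for $-f$. As $\nabla f=0$ almost everywhere on $\{f=0\}$, we obtain
\begin{equation}\label{scalar}
\int|f|\,d\mu_K\leq\frac{2R}{\log2}\int|\nabla f|\,d\mu_K.
\end{equation}
Now take $f=\langle v,G\rangle$, where $G$ is a standard Gaussian vector, and average over $G$. We have $\E|f|=\sqrt{2/\pi}\,|v|$ and $\E|\nabla f|\leq(\E|\nabla f|^2)^{1/2}=\|Dv\|_{HS}$. The lemma follows, since $\sqrt{2\pi}/\log2<4$.
\end{proof}

Next, we show that a map which expands $\mu$ has to move points. The estimate is an equality when $T(x)=\rho x$ and the density of $\mu$ is constant on $\rho K$.

\begin{lemma}\label{move}
Let $K$ be a body and let $\rho\geq1$. Suppose that $T:K\to\R^n$ is continuous, and that $\mu(T^{-1}A)\leq\rho^{-n}\mu(A)$ for all Borel sets $A$. Then
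$$\int\|T(x)-x\|_K\,d\mu_K(x)\geq\frac{n}{n+1}(\rho-1).$$
\end{lemma}

\begin{proof}
The integral is at least
$$\int\left(\|T(x)\|_K-\|x\|_K\right)d\mu_K(x)=\int_0^\infty\left[\mu_K(rK)-\mu_K(T^{-1}(rK))\right]dr.$$
For $r\leq1$, the hypothesis and (\ref{dil}) show that the bracket is at least
$$(1-\rho^{-n})\frac{\mu(rK)}{\mu(K)}\geq r^n-(r/\rho)^n.$$
For $r\geq1$ its first term is $1$, so it is non-negative, and the same two facts show that it is at least $1-(r/\rho)^n$. The total is therefore at least
\[\int_0^\rho\left(\min(r,1)^n-(r/\rho)^n\right)dr=\frac{n}{n+1}(\rho-1).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}.}

Put
$$\beta=\frac{1}{4\sqrt n\,(n+1)},\qquad c=c_n=\beta^2.$$
For bodies $K$ and $L$, write $K_t=(1-t)K+tL$. The function $t\mapsto\log\mu(K_t)$ is continuous on $[0,1]$, and it is concave by (\ref{lc}). In particular, it has one-sided derivatives. The main step is an analogue of Minkowski's first inequality.

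\begin{proposition}\label{first}
If $K$ and $L$ are bodies with $\mu(K)<\mu(L)$, then
$$\frac{d}{dt}\Big|_{t=0^+}\mu(K_t)^c\geq\mu(L)^c-\mu(K)^c.$$
\end{proposition}

\begin{proof}
Applying one linear map to $\mu$, $K$ and $L$, we may assume that $B_2^n\subset K\subset\sqrt nB_2^n$. Fix $0<\ell<\log\frac{\mu(L)}{\mu(K)}$, take $T$ from Lemma \ref{map}, and let $v(x)=T(x)-x$. For $t\in[0,1]$, the map $x+tv(x)$ sends $K$ into $K_t$. It is injective, since its derivative is positive definite and $K$ is convex.

In particular, by (\ref{jac}) and a change of variables, $T$ satisfies the hypothesis of Lemma \ref{move} with $\rho=e^{\ell/n}$. As $|v|\geq\|v\|_K$, Lemmas \ref{poin} and \ref{move} give
\begin{equation}\label{large}
\int\|Dv\|_{HS}\,d\mu_K\geq\frac{1}{4\sqrt n}\int\|v\|_K\,d\mu_K\geq n\beta\,(e^{\ell/n}-1)\geq e^{\beta\ell}-1.
\end{equation}
The last step uses $n\beta\leq1$ and the convexity of the exponential.

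Next, changing variables by $x+tv(x)$ and using the convexity of $V$, we get
$$\mu(K_t)\geq\int_Ke^{t(V-V\circ T)}\det(\Id+tDv)\,d\mu,$$
with equality at $t=0$. Differentiating there and using (\ref{jac}), we find
\begin{equation}\label{deriv}
\begin{split}
\frac{d}{dt}\Big|_{t=0^+}\log\mu(K_t)&\geq\int\left(\tr Dv+V-V\circ T\right)d\mu_K\\
&\geq\ell+\int\left(\tr Dv-\log\det(\Id+Dv)\right)d\mu_K.
\end{split}
\end{equation}
The last integrand is $\sum_i\omega(a_i)$, where $a_i>-1$ are the eigenvalues of the symmetric matrix $Dv$, and
$$\omega(a)=a-\log(1+a)=\int_0^1\frac{a^2s}{1+as}\,ds.$$
Since $a_i\leq\|Dv\|_{HS}$ and $\sum_ia_i^2=\|Dv\|_{HS}^2$, this formula shows that $\sum_i\omega(a_i)\geq\omega(\|Dv\|_{HS})$. The function $\omega$ is convex and increasing on $[0,\infty)$. Hence (\ref{deriv}), Jensen's inequality and (\ref{large}) yield
$$\frac{d}{dt}\Big|_{t=0^+}\log\mu(K_t)\geq\ell+\omega(e^{\beta\ell}-1)=\ell+\sum_{k\geq2}\frac{\beta^k\ell^k}{k!}\geq\frac{e^{c\ell}-1}{c},$$
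because $\beta^k\geq c^{k-1}$ for $k\geq2$. Let $\ell\to\log\frac{\mu(L)}{\mu(K)}$ and multiply by $c\,\mu(K)^c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First let $K$ and $L$ be bodies, labeled so that $\mu(K)\leq\mu(L)$. Put $F(t)=\mu(K_t)^c$ and $a=F(1)-F(0)\geq0$. We must show that $F(t)-at\geq F(0)$ on $[0,1]$. If this fails, then $F(t)-at$ attains its minimum at some $s\in(0,1)$, and
\begin{equation}\label{contra}
F(s)<F(0)+as\leq F(1).
\end{equation}
Minimality gives $F'_-(s)\leq a$, and the concavity of $\log F$ gives $F'_+(s)\leq F'_-(s)$. Since $(1-t)K_s+tL=K_{s+(1-s)t}$, Proposition \ref{first} applied to $K_s$ and $L$ yields
$$F(1)-F(s)\leq(1-s)F'_+(s)\leq(1-s)a.$$
Thus $F(s)\geq F(0)+as$, which contradicts (\ref{contra}).

Now let $K$ and $L$ be arbitrary non-empty symmetric convex sets. If both have positive measure, we exhaust the interiors of $K\cap\Omega$ and $L\cap\Omega$ by bodies and pass to the limit; the boundaries are null sets. If, say, $\mu(K)=0$, we use that $(1-\lambda)K+\lambda L\supset\lambda L$, and that $\mu(\lambda L)^c\geq\lambda^{nc}\mu(L)^c\geq\lambda\mu(L)^c$ by (\ref{dil}).

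Finally, by Borell's theorem, every even log-concave probability measure has the form assumed in Section 2 on some linear subspace $E$, of dimension $k\leq n$. The case $k=0$ is trivial. Otherwise we apply the above to $K\cap E$ and $L\cap E$, and use $c_k\geq c_n$.
\end{proof}

\begin{remark}\label{better}
The position of $K$ was used only in (\ref{large}). If $\mu_K$ is made isotropic instead, we still have $B_2^n\subset K$, since $\max_{x\in K}\langle x,\theta\rangle^2\geq\int\langle x,\theta\rangle^2d\mu_K=1$ for every unit vector $\theta$. In this position, for $n\geq2$, Klartag's theorem \cite{Kla} gives (\ref{scalar}) with $C\sqrt{\log n}$ in place of $2R/\log2$. The same proof then recovers Yang's exponent, of order $1/(n^2\log n)$. The dimension-free bound presented in \cite{BKL} gives the order $n^{-2}$ in the same way.
\end{remark}

\end{document}
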